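\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\opt}{opt}

\title[]{Learning polynomial threshold functions\\ in the high-temperature Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that polynomial threshold functions of any fixed degree $d$ can be agnostically learned, to any fixed accuracy $\eps$, in polynomial time under every given Ising model whose interaction matrix has its spectrum in an interval of length $\theta<1$. No assumption is made on the interaction graph or on the external field. If the interactions at each site have total strength at most $1/50$, we prove more: these functions have $L^1$-approximations of degree $O(d^2\eps^{-2}\log(1/\eps))$, as they do under the uniform distribution. The main step is to show that in such a model the total influence of any function equals its mean degree, up to a factor of $2$.
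\end{abstract}
\maketitle

\noindent\textbf{Statement of AI use.} This note, including its proofs, was produced by an AI system.

\section{Introduction}

Since the work of Linial, Mansour, and Nisan~\cite{LMN}, a standard way to learn a class of Boolean functions has been to approximate its members by low-degree polynomials. The method tolerates arbitrary label noise. In \emph{agnostic learning}, we receive independent samples $(x,y)\in\{-1,1\}^n\times\{-1,1\}$, where $x$ has distribution $\mu$ and nothing is assumed about $y$. We must predict $y$ from $x$ with error probability at most $\opt+\eps$, where $\opt$ is the error of the best function in the class. Kalai, Klivans, Mansour, and Servedio~\cite{KKMS} showed that $L^1$ polynomial regression achieves this in time $\mathrm{poly}(n^k/\eps)$, provided that every function in the class is within distance $\eps$ in $L^1(\mu)$ of a polynomial of degree $k$.

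A central example is the class of \emph{degree-$d$ polynomial threshold functions} (PTFs), that is, functions $\sgn p$ where $p$ is a real polynomial of degree at most $d$ and $\sgn 0=1$. Under the uniform distribution, their approximability is governed by their average sensitivity~\cite{DHK}. Improving on a bound of Kane~\cite{Kane}, OpenAI~\cite{OpenAI} recently proved the Gotsman--Linial conjecture in the following form: every degree-$d$ PTF $g$ in $m$ variables satisfies
\begin{equation}\label{eq:GL}
\mathrm{as}(g):=\sum_{c=1}^m\PP\big[g(\xi)\ne g(\xi^{(c)})\big]\le 8d\sqrt m\,,
\end{equation}
where $\xi\in\{-1,1\}^m$ is uniform and $\xi^{(c)}$ is $\xi$ with its $c$-th coordinate flipped. Bounds of this kind carry over to all product distributions~\cite{BOW}.

Much less is known when the coordinates are dependent, because there is no Fourier basis to work with. The basic test case is the \emph{Ising model}
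\[
\mu(x)\propto\exp\big(H(x)+\langle h,x\rangle\big)\,,\qquad H(x)=\sum_{i<j}J_{ij}x_ix_j\,,
\]
where $h\in\RR^n$ and $J$ is symmetric with zero diagonal. Kanade and Mossel~\cite{KM} raised the problem of extending uniform-distribution learning to such measures, and gave an agnostic learner conditional on assumptions about the eigenfunctions of the Glauber dynamics. The closest earlier work that we know of is due to Chandrasekaran, Gaitonde, Moitra, and Vasilyan~\cite{CGMV}. They obtained low-degree approximations of constant-depth circuits for models with strong spatial mixing on graphs of polynomial growth, and also treated monotone functions and halfspaces. We are not aware of an earlier polynomial-time algorithm for PTFs of degree $d\ge2$ on general interaction graphs, at any fixed temperature.

Here we give such an algorithm. We measure the strength of the interaction by
\[
\theta(J)=\lambda_{\max}(J)-\lambda_{\min}(J)\qquad\text{and}\qquad \beta(J)=\max_i\sum_j|J_{ij}|\,,
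\]
which satisfy $\theta(J)\le2\beta(J)$. The condition $\theta(J)<1$ is the spectral high-temperature condition of~\cite{BB,EKZ}. It holds for the Curie--Weiss model up to its phase transition, and with high probability for the Sherrington--Kirkpatrick model at inverse temperature below $1/4$. Throughout, $1\le d\le n$ and $0<\eps\le1/2$.

\begin{theorem}[Agnostic learning]\label{thm:learning}
Suppose that $\gamma=1-\theta(J)>0$. There is a randomized algorithm that, given $J$ and $h$, agnostically learns degree-$d$ PTFs under $\mu$ with expected error at most $\opt+\eps$, in time $(n/(\gamma\eps))^{O(d^2/(\gamma\eps^6))}$.
\end{theorem}

Time counts operations on real numbers, and the predictor is itself randomized. For weaker interactions, we show that ordinary polynomials suffice, with a degree bound of the same order as the one that \eqref{eq:GL} gives for the uniform distribution.

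\begin{theorem}[Low-degree approximation]\label{thm:approx}
Suppose that $\beta(J)\le1/50$. For every degree-$d$ PTF $f$ there is a polynomial $p$ of degree $O(d^2\eps^{-2}\log(1/\eps))$ such that $\EE_\mu|f-p|\le\eps$.
\end{theorem}

In this range, the algorithm of~\cite{KKMS} therefore learns PTFs in time $n^{O(d^2\eps^{-2}\log(1/\eps))}$ without knowing $J$ or $h$. For comparison, degree $\Omega(d^2/\eps^2)$ is necessary for independent Gaussian coordinates~\cite{DKPZ}.

Theorem~\ref{thm:approx} is a special case of a general transference principle. For $f:\{-1,1\}^n\to\{-1,1\}$, let $I_m(f)$ be the maximum of $\mathrm{as}(g)$ over all functions $g(\xi_1,\dots,\xi_m)$ obtained from $f$ by replacing each variable with one of $\pm1,\pm\xi_1,\dots,\pm\xi_m$. This quantity refers only to the uniform distribution.

\begin{theorem}\label{thm:transfer}
Suppose that $\beta(J)\le1/50$. For every $f:\{-1,1\}^n\to\{-1,1\}$ and all integers $m,k\ge1$, there is a polynomial $p$ of degree at most $k$ such that
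\[
\EE_\mu|f-p|\le\frac{5I_m(f)}{m}+e^{-k/(16m)}\,.
\]
\end{theorem}

\begin{remark}
We mention two further applications of Theorem~\ref{thm:transfer}.
\begin{itemize}
\item \emph{Intersections of halfspaces.} An intersection of $s\ge2$ halfspaces has $I_m=O(\sqrt{m\log s})$ by a theorem of Kane~\cite{Kane2}. It can thus be approximated in degree $O(\eps^{-2}\log(1/\eps)\log s)$.
\item \emph{Functions of several PTFs.} An arbitrary Boolean function of $s$ degree-$d$ PTFs has $I_m\le8sd\sqrt m$ by \eqref{eq:GL}. It can thus be approximated in degree $O(s^2d^2\eps^{-2}\log(1/\eps))$.
\end{itemize}
\end{remark}

We have not optimized the constant $1/50$, but our proof of Theorem~\ref{thm:approx} does need a small constant. We do not know whether low-degree approximations exist in the whole range $\theta(J)<1$.

\subsection{Total influence and degree}
For $f:\{-1,1\}^n\to\RR$, define
\[
\Inf_\mu[f]=\sum_{i=1}^n\EE_\mu\Var_\mu(f\mid x_{-i})\,,
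\]
where $x_{-i}$ (or $x_{-S}$) denotes the coordinates other than $i$ (or outside $S$). Let $V_k$ be the space of polynomials of degree at most $k$, with $V_{-1}=\{0\}$. Let $W_k$ be the orthogonal complement of $V_{k-1}$ in $V_k$ with respect to $L^2(\mu)$, and let $f^{=k}$ be the projection of $f$ onto $W_k$. For a product measure, $\Inf_\mu[f]=\sum_kk\,\EE_\mu(f^{=k})^2$. This identity survives weak interactions, with a loss that does not depend on $n$.

\begin{theorem}\label{thm:influence}
If $\beta(J)\le1/50$, then every $f:\{-1,1\}^n\to\RR$ satisfies
\[
\frac12\sum_{k=0}^nk\,\EE_\mu(f^{=k})^2\le\Inf_\mu[f]\le2\sum_{k=0}^nk\,\EE_\mu(f^{=k})^2\,.
\]
\end{theorem}

Along the way, we also extend \eqref{eq:GL} to the entire spectral range.

\begin{theorem}\label{thm:GL}
If $\theta(J)<1$, then every degree-$d$ PTF $f$ satisfies $\Inf_\mu[f]\le16d\sqrt n/(1-\theta(J))$.
\end{theorem}

\subsection{Proof ideas}
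Theorem~\ref{thm:influence} compares two operators: the generator $L$ of a Glauber dynamics, and the operator $M$ that acts on $W_k$ as multiplication by $k$. We show that passing from a function to its gradient lowers each of them by about $1$. Since partial derivatives live on Ising models with one site fewer, the comparison follows by induction on $n$. For $L$, the required statement is a Bochner-type identity in the style of Boudou, Caputo, Dai Pra, and Posta~\cite{BCDP}.

For $M$, the difficulty is that differentiation does not preserve orthogonality: the gradient of a function in $W_k$ can have components in all lower degrees. We control them through the off-diagonal blocks of multiplication operators with respect to the filtration $(V_k)$. On the uniform cube, such blocks were used to bound sensitivity by Aaronson, Ben-David, Kothari, Rao, and Tal~\cite{ABKRT}, and to bound the influence of rational functions in Grebennikov's exposition~\cite{Gre}. In our setting there are no explicit matrix entries, and the blocks are estimated by a self-bounding recursion.

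Theorem~\ref{thm:learning} uses the decomposition of $\mu$ as a log-concave mixture of product measures, as in Bauerschmidt and Bodineau~\cite{BB}. We expand $f$ in the Fourier basis of a component of the mixture. We then approximate the coefficients by polynomials in the Gaussian noise that drives a sampler for the mixing variable. The idea of transferring approximations through a sampler appears in~\cite{CGMV}.

\section{The key lemma}\label{sec:key}

In this section we set $\beta=1/50$ and assume that $\beta(J)\le\beta$. Let $\pi$ be the product measure with $\pi(x)\propto e^{\langle h,x\rangle}$. We use the inner product $\langle f,g\rangle=\EE_\pi[e^Hfg]$, which is a constant multiple of that of $L^2(\mu)$, and we write $\Pi_k$ for the orthogonal projection onto $V_k$.

Let $\ell_i(x)=\sum_jJ_{ij}x_j$, so that $|\ell_i|\le\beta$. Let $H_i=H-x_i\ell_i$ be the interaction with site $i$ deleted, and put $\langle f,g\rangle_i=\EE_\pi[e^{H_i}fg]$. Let $E_i$ be averaging over $x_i$ with respect to $\pi$, and let $\varphi_i$ be $x_i$ normalized to have mean $0$ and variance $1$ under $\pi$. Then
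\[
f=E_if+\varphi_iD_if\,,\qquad\text{where}\qquad D_if=E_i[\varphi_if]\,.
\]
The maps $E_i$ and $1-E_i$ preserve each $V_k$ and are orthogonal projections for $\langle\cdot,\cdot\rangle_i$. Since the norms $\|\cdot\|$ and $\|\cdot\|_i$ differ by a factor of at most $e^{\beta/2}$, we have
\begin{equation}\label{eq:norms}
\|E_if\|\le e^\beta\|f\|\,,\qquad\|f-E_if\|\le e^{\beta/2}\|D_if\|_i\le e^\beta\|f\|\,.
\end{equation}

We regard $D_if$ as a function on the Ising model with site $i$ deleted, which has its own spaces $W_k$, defined using $\langle\cdot,\cdot\rangle_i$. The gradient $\nabla f=(D_if)_{i\in[n]}$ lies in the direct sum of these $n$ inner product spaces, so $\|\nabla f\|^2=\sum_i\|D_if\|_i^2$. If $f\in W_k$, then each $D_if$ has degree at most $k-1$. For $a\ge0$, let $\nabla_af$ be the part of $\nabla f$ whose coordinates lie in the spaces $W_{k-1-a}$. Extending $\nabla_a$ linearly gives $\nabla=\sum_{a\ge0}\nabla_a$. When $J=0$, only $\nabla_0$ is nonzero.

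\begin{lemma}\label{lem:key}
If $f\in W_k$ and $a\ge1$, then $\|\nabla_af\|\le\frac94\cdot10^{-a}\,\|\nabla f\|$.
\end{lemma}

We deduce this from the following estimate on multiplication operators. Its point is that the sum over $i$ costs no factor depending on $n$ or $k$.

\begin{lemma}\label{lem:mult}
If $f$ is orthogonal to $V_k$, then for every $s\ge1$,
\[
\Big(\sum_{i=1}^n\|\Pi_k(\ell_i^sf)\|^2\Big)^{1/2}\le2s\cdot10^{-s}\,\|\nabla f\|\,.
\]
\end{lemma}
\begin{proof}
Fix $\tau>0$ and put $u_i=\|D_if\|_i+\tau$. The matrix $A=(|J_{ij}|/(2\beta))$ is symmetric and nonnegative, with row sums at most $1/2$. Hence the vector $w=\sum_{r\ge0}A^ru$ satisfies $|w|\le2|u|$ in the Euclidean norm, as well as
\[
w_i\ge u_i>0\qquad\text{and}\qquad\sum_j|J_{ij}|w_j\le2\beta w_i\,.
\]
For $S\subseteq[n]$, write $x^S=\prod_{i\in S}x_i$ and $w(S)=\sum_{i\in S}w_i$. Since $\Pi_kf=0$, there is a smallest $K\ge0$ such that
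\[
\|\Pi_k(x^Sf)\|\le K\,5^{|S|}\,w(S)\qquad\text{for all }S\subseteq[n]\,.
\]
The product $x^Tx_{j_1}\cdots x_{j_s}$ equals $x^R$ for some $R\subseteq T\cup\{j_1,\dots,j_s\}$. Expanding $\ell_i^s$ and using $5\beta=1/10$, we therefore get, for all $T$, $i$ and $s\ge0$,
\begin{equation}\label{eq:expand}
\|\Pi_k(x^T\ell_i^sf)\|\le K\,5^{|T|}\,10^{-s}\big(w(T)+2sw_i\big)\,.
\end{equation}
It suffices to prove that $K\le1/2$: the lemma then follows from \eqref{eq:expand} with $T=\emptyset$, on letting $\tau\to0$.

Let $S=T\cup\{i\}$ with $i\notin T$, and let $v\in V_k$ have norm $1$. Put $v_0=E_iv$ and $v_1=\varphi_iD_iv$; by \eqref{eq:norms}, both have norm at most $e^\beta$. Let $m_i=\EE_\mu[x_i\mid x_{-i}]=\tanh(h_i+\ell_i)$. Then
\begin{equation}\label{eq:three}
\langle x^Sf,v\rangle=\langle x^Tf,x_iv_1\rangle+\langle f,(x_i-m_i)x^Tv_0\rangle+\langle x^Tm_if,v_0\rangle\,.
\end{equation}
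We bound the three terms in absolute value.

The function $D_iv$ has degree at most $k-1$, and $x_i\varphi_i$ has degree at most $1$. Thus $x_iv_1\in V_k$, and the first term is at most $e^\beta K5^{|T|}w(S)$.

The function $(x_i-m_i)x^Tv_0$ has norm at most $\|v_0\|$ and is orthogonal to every function that does not depend on $x_i$. We may therefore replace $f$ with $f-E_if$ in the second term, which is then at most $e^{3\beta/2}w(S)$ by \eqref{eq:norms}.

Finally, $|\tanh z|\le1$ when $|\operatorname{Im}z|\le\pi/4$, so Cauchy's estimate gives $m_i=\sum_{s\ge0}c_s\ell_i^s$ with $|c_s|\le2^s$. By \eqref{eq:expand} and the inequality $w(T)+2sw_i\le2^sw(S)$, the third term is at most
\[
e^\beta K5^{|T|}w(S)\sum_{s\ge0}(4/10)^s=\tfrac53\,e^\beta K5^{|T|}w(S)\,.
\]

Adding these bounds in \eqref{eq:three} and using the minimality of $K$, we obtain $5K\le e^{3\beta/2}(1+\frac83K)$. As $e^{3\beta/2}<1.04$, this gives $K\le1/2$.
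\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:key}}]
We may assume that $a\le k-1$. Let $v$ be a polynomial of degree at most $k-1-a$ that does not involve $x_i$, with $\|v\|_i=1$. Then
\[
\langle D_if,v\rangle_i=\langle f,e^{-x_i\ell_i}\varphi_iv\rangle=\sum_{s\ge0}\frac{(-1)^s}{s!}\,\langle\ell_i^sf,\,x_i^s\varphi_iv\rangle\,.
\]
The function $x_i^s\varphi_iv$ lies in $V_{k-a}\subseteq V_{k-1}$ and has norm at most $e^{\beta/2}$. For $s<a$, its product with $\ell_i^s$ still lies in $V_{k-1}$, so the corresponding term vanishes. Consequently, the $i$-th coordinate of $\nabla_af$ has norm at most
\[
e^{\beta/2}\sum_{s\ge a}\frac{1}{s!}\,\|\Pi_{k-1}(\ell_i^sf)\|\,.
\]
By the triangle inequality in $\RR^n$ and Lemma~\ref{lem:mult},
\[
\|\nabla_af\|\le2e^{\beta/2}\sum_{s\ge a}\frac{10^{-s}}{(s-1)!}\,\|\nabla f\|\le2e^{0.11}\,10^{-a}\,\|\nabla f\|\le\tfrac94\cdot10^{-a}\,\|\nabla f\|\,.\qedhere
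\]
\end{proof}

For a general $f$, put $N(f)^2=\sum_k\|\nabla f^{=k}\|^2$. The vectors $\nabla_af^{=k}$ are mutually orthogonal when $a$ is fixed, and also when $k$ is fixed. Hence $\sum_{a\ge0}\|\nabla_af\|^2=N(f)^2$, and Lemma~\ref{lem:key} yields
\begin{equation}\label{eq:graded}
\|\nabla_af\|\le\tfrac94\cdot10^{-a}N(f)\quad\text{for }a\ge1\,,\qquad0.97\,N(f)\le\|\nabla_0f\|\le N(f)\,.
\end{equation}

\section{Proofs of the main results}

We keep the assumption and notation of Section~\ref{sec:key} until the end of the proof of Lemma~\ref{lem:heat}. Define
\[
Mf=\sum_kkf^{=k}\,,\qquad Lf=\sum_ie^{-x_i\ell_i}\varphi_iD_if=\sum_ie^{-x_i\ell_i}(f-E_if)\,,
\]
so that $\langle Lf,g\rangle=\langle\nabla f,\nabla g\rangle$. Both operators are positive semidefinite, and their kernels consist of the constants. We write $L'$ and $M'$ for the operators that act on the $i$-th coordinate of a gradient as the $L$ and $M$ of the model with site $i$ deleted.

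\begin{lemma}\label{lem:bochner}
For every $f$, the following bounds hold:
\begin{align}
0.95\,\|\nabla f\|^2&\le\|Lf\|^2-\langle\nabla f,L'\nabla f\rangle\le1.05\,\|\nabla f\|^2\,,\label{eq:L}\\
0.6\,\|\nabla f\|^2&\le\langle Lf,Mf\rangle-\langle\nabla f,M'\nabla f\rangle\le1.4\,\|\nabla f\|^2\,.\label{eq:M}
\end{align}
\end{lemma}
\begin{proof}
Let $H_{ij}$ be the interaction with both $i$ and $j$ deleted. For $i\ne j$ we have $H-x_i\ell_i-x_j\ell_j=H_{ij}-J_{ij}x_ix_j$, and thus
\[
\|Lf\|^2=\sum_i\EE_\pi\big[e^{H_i-x_i\ell_i}\varphi_i^2(D_if)^2\big]+\sum_{i\ne j}\EE_\pi\big[e^{H_{ij}}e^{-J_{ij}x_ix_j}\varphi_i\varphi_j\,D_if\,D_jf\big]\,.
\]
The first sum is within a factor $e^{\beta}$ of $\|\nabla f\|^2$. If we drop the factor $e^{-J_{ij}x_ix_j}$ from the second sum and average over $x_i$ and $x_j$, we obtain
\[
\sum_{i\ne j}\EE_\pi\big[e^{H_{ij}}(D_jD_if)^2\big]=\langle\nabla f,L'\nabla f\rangle\,.
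\]
By Cauchy--Schwarz, dropping that factor changes the sum by at most
\[
\sum_{i\ne j}(e^{|J_{ij}|}-1)\,e^\beta\,\|D_if\|_i\|D_jf\|_j\le(e^\beta-1)e^\beta\|\nabla f\|^2\,.
\]
Since $(e^\beta-1)(1+e^\beta)<0.05$, this proves \eqref{eq:L}.

Next, $\nabla M-M'\nabla=\sum_{a\ge0}(a+1)\nabla_a$. So the middle expression in \eqref{eq:M} equals
\[
\|\nabla f\|^2+\Big\langle\nabla f,\sum_{a\ge1}a\nabla_af\Big\rangle\,.
\]
By \eqref{eq:graded}, we have $\|\nabla f\|\ge(0.97-0.25)N(f)$ and $\sum_{a\ge1}a\|\nabla_af\|\le0.28\,N(f)\le0.4\,\|\nabla f\|$, as required.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:influence}}]
We show by induction on $n$ that
\begin{equation}\label{eq:compare}
\tfrac23M\preceq L\preceq\tfrac74M\,.
\end{equation}
The case $n=0$ is trivial. Deleting a site does not increase $\beta(J)$, so we may assume that \eqref{eq:compare} holds for $L'$ and $M'$. Let $\lambda$ be the minimum or the maximum of $\langle f,Lf\rangle/\langle f,Mf\rangle$ over nonconstant $f$. It is attained by a nonconstant $f$ with $Lf=\lambda Mf$, and for this function
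\[
\|Lf\|^2=\lambda\,\langle Lf,Mf\rangle\,.
\]
If $\lambda<2/3$, then $L'\succeq\lambda M'$, and Lemma~\ref{lem:bochner} gives $0.95\le1.4\lambda$. If $\lambda>7/4$, then $L'\preceq\lambda M'$, and it gives $1.05\ge0.6\lambda$. Both are contradictions, which proves \eqref{eq:compare}.

Computing the variance of a two-point distribution, we find that
\[
\EE_\pi[e^H]\cdot\EE_\mu\Var_\mu(f\mid x_{-i})=\EE_\pi\left[\frac{e^{H_i}(D_if)^2}{E_i[e^{x_i\ell_i}]}\right].
\]
Therefore $\EE_\pi[e^H]\Inf_\mu[f]$ is within a factor $e^\beta$ of $\langle f,Lf\rangle$, and the theorem follows from \eqref{eq:compare}.
\end{proof}

The same estimates show that the semigroup $e^{-tL}$ damps high degrees exponentially.

\begin{lemma}\label{lem:heat}
For $0\le t\le1$ and all $k$ and $f$, we have $\|(1-\Pi_k)e^{-tL}f\|\le e^{-tk/8}\|f\|$.
\end{lemma}
\begin{proof}
Put $s=t/8$ and $g=e^{sM}e^{-tL}f$. It is enough to show that $\|g\|$ is nonincreasing in $t\in[0,1]$. Let $G_\pm=\sum_{a\ge0}e^{\pm sa}\nabla_ag$. Since $\nabla e^{\pm sM}g=e^{\pm s(M'+1)}G_\pm$,
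\[
\frac12\frac{d}{dt}\|g\|^2=\frac18\langle g,Mg\rangle-\langle\nabla e^{sM}g,\nabla e^{-sM}g\rangle=\frac18\langle g,Mg\rangle-\langle G_+,G_-\rangle\,.
\]
By \eqref{eq:graded}, $\|G_\pm-\nabla_0g\|\le0.3\,N(g)$, and so
\[
\langle G_+,G_-\rangle\ge(0.97^2-0.6-0.09)N(g)^2\ge\tfrac14N(g)^2\,.
\]
Applying \eqref{eq:compare} to each $g^{=k}$ gives $N(g)^2\ge\frac23\langle g,Mg\rangle$. Hence the derivative is nonpositive.
\end{proof}

We now recall the decomposition from~\cite{BB}, which needs only $\theta=\theta(J)<1$. Let $R$ be the positive semidefinite square root of $J-\lambda_{\min}(J)I$, so that $\|R\|^2=\theta$. Given $x\sim\mu$, let $z$ be $Rx$ plus an independent standard Gaussian vector. As $|Rx|^2-2H(x)$ is constant on the cube, the joint density of $(x,z)$ is proportional to
\begin{equation}\label{eq:HS}
\exp\big(-|z|^2/2+\langle h+Rz,x\rangle\big)\,.
\end{equation}
In particular, the coordinates of $x$ are independent given $z$. The next lemma combines the argument of~\cite{BB} with a reduction that goes back to Peres (see~\cite{BOW,DHK}).

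\begin{lemma}\label{lem:blocks}
If $\theta<1$, then for every $f:\{-1,1\}^n\to\{-1,1\}$ and every partition $[n]=S_1\cup\dots\cup S_m$,
\[
\sum_{c=1}^m\EE_\mu\Var_\mu(f\mid x_{-S_c})\le\frac{2I_m(f)}{1-\theta}\,.
\]
\end{lemma}
\begin{proof}
First let $\mu$ be a product measure, and draw independent samples $x,x'$. For $\xi\in\{-1,1\}^m$, let $g(\xi)$ be the value of $f$ at the point that agrees on $S_c$ with $x$ if $\xi_c=1$, and with $x'$ if $\xi_c=-1$. The $c$-th summand is twice the probability that resampling $S_c$ changes $f$. So the sum equals $2\,\EE\,\mathrm{as}(g)\le2I_m(f)$.

In general, fix $S$ and condition on $x_{-S}$. By \eqref{eq:HS}, the negative log-density of $z$ has Hessian
\[
I-R\Cov(x\mid z,x_{-S})R\succeq(1-\theta)I\,.
\]
The function $F(z)=\EE[f\mid z,x_{-S}]$ has gradient $R\Cov(x,f\mid z,x_{-S})$. By Bessel's inequality, the squared norm of this vector is at most $\theta\Var(f\mid z,x_{-S})$. The Brascamp--Lieb inequality~\cite{BL} bounds the variance of $F$ by $(1-\theta)^{-1}$ times the mean squared norm of its gradient. The law of total variance now gives
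\[
\Var(f\mid x_{-S})\le\Big(1+\frac{\theta}{1-\theta}\Big)\,\EE\big[\Var(f\mid z,x_{-S})\bigm|x_{-S}\big]\,.
\]
Take expectations, sum over $S=S_1,\dots,S_m$, and apply the product case conditionally on $z$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:GL}}]
The substitutions in the definition of $I_m$ do not increase the degree of a polynomial. So \eqref{eq:GL} gives $I_m(f)\le8d\sqrt m$ for all $m$. Apply Lemma~\ref{lem:blocks} to the partition into singletons.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:transfer}}]
The operator $-L$ generates the following Markov chain $(X_t)$, which we start from $\mu$. Each site has a Poisson clock of rate $2$. When the clock at $i$ rings, $x_i$ is resampled from $\pi$ with probability $e^{-x_i\ell_i}/2$. Each such update is reversible with respect to $\mu$.

Let $t=1/(2m)$, and let $S$ be the set of sites whose clocks ring by time $t$. Given $S$, the points $X_0$ and $X_t$ both have law $\mu$ and agree outside $S$. Suppose that $f$ takes its less likely value with probability $q$ given $x_{-S}$. Then $f(X_0)\ne f(X_t)$ with conditional probability at most $2q\le4q(1-q)=\Var_\mu(f\mid x_{-S})$.

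The set $S$ contains each site independently with probability at most $1/m$, and $\EE_\mu\Var_\mu(f\mid x_{-S})$ is increasing in $S$. We may thus replace $S$ with one part of a uniformly random partition into $m$ labelled parts. Since $\theta\le1/25$, Lemma~\ref{lem:blocks} gives
\[
\EE_\mu|f-e^{-tL}f|=2\,\PP[f(X_0)\ne f(X_t)]\le\frac{4I_m(f)}{(1-\theta)m}\le\frac{5I_m(f)}m\,.
\]
By Lemma~\ref{lem:heat}, the polynomial $p=\Pi_ke^{-tL}f$ is within $e^{-k/(16m)}$ of $e^{-tL}f$ in $L^2(\mu)$, and hence in $L^1(\mu)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:approx}}]
Apply Theorem~\ref{thm:transfer} with $m=\lceil(80d/\eps)^2\rceil$ and $k=\lceil16m\log(2/\eps)\rceil$, using $I_m(f)\le8d\sqrt m$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:learning}}]
Set $k=\lceil d^2/\eps^4\rceil$ and $r=\lceil k/(\gamma\eps^2)\rceil$. We construct random features of $x$, not depending on $f$, whose span approximates every degree-$d$ PTF $f$. Here $\nabla$ denotes the usual gradient on $\RR^n$.

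\textbf{Step 1: Fourier expansion given $z$.} Sample $z$ from $x$ as above. Put $b=h+Rz$ and $\sigma_i=1/\cosh b_i$. Given $z$, the functions
\[
\psi_S=\prod_{i\in S}\frac{x_i-\tanh b_i}{\sigma_i}
\]
form an orthonormal basis. Write $f=\sum_Sc_S(z)\psi_S$, so that $\sum_Sc_S^2=1$. The product case of Lemma~\ref{lem:blocks}, averaged over a random partition into $k$ parts, gives $\sum_S(1-(1-1/k)^{|S|})c_S^2\le16d/\sqrt k$. Hence, for every $z$,
\begin{equation}\label{eq:tail}
\sum_{|S|>k}c_S(z)^2=O(\eps^2)\,.
\end{equation}
In terms of the multilinear extension of $f$, we have $c_S=(\prod_{i\in S}\sigma_i)\,\partial_Sf(\tanh b)$. Thus $\partial c_S/\partial b_i$ equals $-c_S\tanh b_i$ if $i\in S$, and $\sigma_ic_{S\cup\{i\}}$ otherwise. It follows that the Jacobian of $c(z)=(c_S(z))_{|S|\le k}$ has squared Frobenius norm at most $\theta(2k+1)\le3k$ everywhere.

\textbf{Step 2: Gaussian coordinates for $z$.} By \eqref{eq:HS}, the density of $z$ is proportional to $e^{-U}$, where
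\[
U(z)=|z|^2/2-\sum_i\log\cosh b_i\,,\qquad\gamma I\preceq\nabla^2U\preceq I\,.
\]
Let $dZ_t=-\nabla U(Z_t)\,dt+\sqrt2\,dB_t$ be the stationary Langevin diffusion on $[0,T]$. It is reversible, so we can generate it with $Z_T=z$ by running the same diffusion backwards from $z$, with fresh randomness. The path determines the Brownian motion $B$. Given the whole path, $x$ has the same law as it has given $z$.

Write $T=q\eta$ with $q$ an integer and $\eta\le1$. Let $g_j=(B_{(j+1)\eta}-B_{j\eta})/\sqrt\eta$, so that $g=(g_0,\dots,g_{q-1})$ is a standard Gaussian vector in $\RR^{nq}$. Define
\[
\zeta_0=0\,,\qquad\zeta_{j+1}=\zeta_j-\eta\nabla U(\zeta_j)+\sqrt{2\eta}\,g_j\,.
\]
The map $\zeta\mapsto\zeta-\eta\nabla U(\zeta)$ is $(1-\gamma\eta)$-Lipschitz. Therefore the Jacobian of $g\mapsto\zeta_q$ has squared operator norm at most $2\eta\sum_{j\ge0}(1-\gamma\eta)^{2j}\le2/\gamma$.

Since $\EE|\nabla U(z)|^2=\EE\Delta U(z)\le n$, we have $\EE|Z_s-Z_0|^2\le9\eta n$ for $s\le\eta$. The errors $e_j=(\EE|Z_{j\eta}-\zeta_j|^2)^{1/2}$ thus satisfy $e_0\le\sqrt{2n}$ and $e_{j+1}\le(1-\gamma\eta)e_j+3\eta\sqrt{\eta n}$. Hence
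\[
e_q\le\sqrt{2n}\,e^{-\gamma T}+3\sqrt{\eta n}/\gamma\le\eps/\sqrt k
\]
for suitable $T=O(\gamma^{-1}\log(n/\eps))$ and $q=\mathrm{poly}(n/(\gamma\eps))$. By Step 1, $\EE|c(z)-c(\zeta_q)|^2\le3\eps^2$.

\textbf{Step 3: The features.} The function $g\mapsto c(\zeta_q)$ has norm at most $1$, and its Jacobian has squared Frobenius norm at most $6k/\gamma$. Truncating its expansion in the orthonormal Hermite polynomials $H_\alpha(g)$ at degree $r$ therefore has mean squared error at most $6k/(\gamma r)\le6\eps^2$. Let
\[
\Phi=\big(\psi_S\,H_\alpha(g)\big)_{|S|\le k,\;|\alpha|\le r}\,.
\]
This is an orthonormal family of size $Q\le(n+1)^k(nq+1)^r$. Combining the last two error bounds with \eqref{eq:tail}, we get a vector $w^*$ with $|w^*|\le1$ and $\EE(f-\langle w^*,\Phi\rangle)^2=O(\eps^2)$.

The algorithm simulates the backward diffusion by the Euler scheme. The drift is $1$-Lipschitz and $|\nabla U(0)|\le\sqrt n$. So by Gr\"onwall's inequality, step size $\tau$ gives an $L^p$ error of at most $e^{O(T)}\mathrm{poly}(n,p)\sqrt\tau$ for each $p\ge2$. The features have degree at most $r$ in $g$. Taking $\tau=(n/(\gamma\eps))^{-O(r)}$ therefore produces features $\widehat\Phi$ with $\EE|\widehat\Phi-\Phi|^2\le\eps^2$.

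\textbf{Step 4: Regression.} Let $f$ be an optimal PTF. Then $\EE|y-\langle w^*,\widehat\Phi\rangle|\le2\opt+O(\eps)$. The function $w\mapsto\EE|y-\langle w,\widehat\Phi\rangle|$ is convex, and its stochastic subgradients have second moment $O(Q)$. So $O(Q/\eps^2)$ steps of projected stochastic subgradient descent on the unit ball find a vector $w$ whose expected loss is at most $2\opt+O(\eps)$.

Following~\cite{KKMS}, we predict $\sgn(\langle w,\widehat\Phi\rangle-u)$, where $u$ is uniform in $[-1,1]$. The error probability is at most half the loss, that is, $\opt+O(\eps)$. Dividing $\eps$ by a constant completes the proof.
\end{proof}

\end{document}
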